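\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wuloc}{W^{u}_{\mathrm{loc}}}
\newcommand{\Wsloc}{W^{s}_{\mathrm{loc}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}

\title[A short proof of reversible mixed dynamics]
{A short proof of mixed dynamics for reversible maps with a symmetric couple of homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Delshams, Gonchenko, Gonchenko and L\'azaro. It states that a generic one-parameter unfolding of a $2$-dimensional reversible map with a symmetric couple of non-conservative quadratic homoclinic tangencies has Newhouse intervals with reversible mixed dynamics. Sinks and elliptic orbits are obtained from the intermediate value theorem, without normal forms or limit return maps.
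\end{abstract}

\maketitle

\section{Introduction}

Since Andronov and Pontryagin \cite{AP37}, a basic question of bifurcation theory has been how much of the space of dynamical systems is filled by the structurally stable ones. For surface diffeomorphisms, Newhouse \cite{N74,N79} showed that maps with homoclinic tangencies are dense in certain open sets. We shall need his result for one-parameter families. A tangency is called \emph{generic} if it is quadratic and the family splits it with nonzero speed; see \eqref{eq:gen} below.

\medskip

\noindent{\bf Newhouse Theorem} (\cite[Theorem 3]{N79}, \cite{R83,GST93}).
{\em Let $g_\mu$ be a $C^r$ family of surface diffeomorphisms, $r\ge4$. Let $P$ be a periodic saddle of $g_{\mu_*}$ whose multipliers have a product of modulus less than $1$. Suppose that $P$ has a generic homoclinic tangency along an orbit $\Gamma$, and let $V$ be a neighbourhood of $\overline\Gamma$. Then every neighbourhood of $\mu_*$ contains an open interval in which, for a dense set of parameters, the continuation of $P$ has a generic homoclinic tangency whose orbit lies in $V$.}

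\medskip

The conclusion is often phrased as persistent tangency of a basic set containing $P$; for the passage from that form to this one see \cite[Proposition 4.12]{BFP}. Intervals in which tangencies are dense are called \emph{Newhouse intervals}. A dissipative tangency produces a cascade of sinks \cite{GaS73}, so a residual set of parameters in such an interval gives infinitely many sinks. If saddles with Jacobians on both sides of $1$ take part, sinks and sources may coexist and accumulate on each other. This is the \emph{mixed dynamics} of \cite{GST97}.

A diffeomorphism $f$ is \emph{reversible} if $RfR=f^{-1}$ for an involution $R$, and an orbit is \emph{symmetric} if $R$ preserves it. The map $R$ takes sinks to sources, while symmetric orbits can be robustly elliptic, that is, have non-real multipliers on the unit circle. One says that $f$ has \emph{reversible mixed dynamics} if:
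\begin{itemize}
\item it has infinitely many periodic orbits of each of six types: sinks, sources, saddles with Jacobian less than $1$, saddles with Jacobian greater than $1$, symmetric saddles (with Jacobian $1$), and symmetric elliptic orbits;
\item the closures of these six sets of orbits have a common point.
\end{itemize}
It was conjectured in \cite{DGGLS13} that this behaviour is generic in the Newhouse regions created by symmetric homoclinic and heteroclinic tangencies. For the $C^r$ topology see \cite{GLRT14}. Within a given one-parameter family no further perturbation is available, and the configurations have been treated one at a time: two kinds of heteroclinic cycles in \cite{LS04,DGGLS13}, and a symmetric couple of homoclinic tangencies by Delshams, Gonchenko, Gonchenko and L\'azaro \cite{DGGL}.

This paper gives a simpler proof of the main theorem of \cite{DGGL}, namely Theorem~4 there together with Theorem~3, which it incorporates. The original proof puts the saddle in a reversible normal form, rescales two families of return maps to H\'enon-like limits, and reads the periodic orbits off the bifurcation diagrams of these limits. We replace all of this by two continuity arguments.
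\begin{itemize}
\item Along an arc of area-contracting periodic orbits the trace changes sign. Where it vanishes, there is a sink.
\item Along an arc of symmetric periodic orbits the derivative is a product of two reflections, and one pair of eigenlines passes through the other. Where the pairs interlace, the orbit is elliptic.
\end{itemize}
The Newhouse Theorem does not apply to a symmetric saddle, whose Jacobian is $1$. We reach a dissipative saddle by means of a secondary tangency. For this step \cite{DGGL} quotes \cite{GST99}; here it is proved by choosing the smallest of four numbers. Apart from textbook facts, the only result we quote is the Newhouse Theorem, on which \cite{DGGL} also relies.

Several ingredients are classical. The boundary value description of orbits near a saddle is due to Shilnikov \cite{Sh67}, and the equations for orbits making several rounds go back to \cite{GaS73}. Continuation arguments producing elliptic points or sinks appear in \cite{N77,YA83,R83}. Finding symmetric orbits by intersecting iterates of $\Fix R$ is the method of DeVogelaere \cite{DV58}. For area-preserving maps, tangencies of these iterates were related to elliptic points in \cite[Appendix B]{LM16}.

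Section~\ref{sec:main} states the hypotheses and the results, and Section~\ref{sec:prelim} introduces the local and global maps. Theorems~\ref{th:1} and~\ref{th:2} are proved in Sections~\ref{sec:th1} and~\ref{sec:th2}, and Theorems~\ref{th:3} and~\ref{th:4} in Section~\ref{sec:th34}. Section~\ref{sec:ex} illustrates the constructions on a model.

\section{Setting and main results}\label{sec:main}

\subsection{The framework}

Let $f_\mu$ be a family of diffeomorphisms of a surface, of class $C^r$, $r\ge4$, jointly in the point and the parameter. Assume that $Rf_\mu R=f_\mu^{-1}$, where $R$ is a $C^r$ involution with $\dim\Fix R=1$. We often write $f$ for $f_\mu$.

Near a homoclinic point, parametrize an arc of the unstable manifold by $\zeta(t,\mu)$, and write an arc of the stable manifold as the zero set of a submersion $H(\cdot,\mu)$. The \emph{splitting function} is $\Phi(t,\mu)=H(\zeta(t,\mu),\mu)$. A generic tangency is a point at which
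\begin{equation}\label{eq:gen}
\Phi=\Phi_t=0,\qquad \Phi_{tt}\neq0,\qquad \Phi_\mu\ne0 .
\end{equation}
The map $(\Phi,\Phi_t)$ has an invertible differential at such a point. Hence \emph{generic tangencies are stable}: every function $C^2$-close to $\Phi$ satisfies \eqref{eq:gen} at a nearby point.

Fix a Riemannian metric and put $\Delta(p)=|\det Df(p)|$. The \emph{Jacobian} of an orbit $\Gamma$ is
\[
J(\Gamma)=\prod_{p\in\Gamma}\Delta(p).
\]
We use it for periodic orbits and for orbits homoclinic to a saddle fixed point at which $\Delta=1$. In the second case the product converges because the orbit approaches the saddle exponentially fast. A change of metric contributes a telescoping factor, so $J$ does not depend on the metric. Taking an $R$-invariant metric shows that $J(R\Gamma)=J(\Gamma)^{-1}$.

The hypotheses are those of \cite{DGGL}:
\begin{itemize}
\item[\textsf{[A]}] $O\in\Fix R$ is a saddle fixed point of $f_0$ with multipliers $\lambda,\lambda^{-1}$, where $0<\lambda<1$.
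\item[\textsf{[B]}] At $\mu=0$ the point $O$ has a generic homoclinic tangency along an orbit $\Gamma_1$, and hence also along $\Gamma_2=R\Gamma_1$.
\item[\textsf{[C]}] $J(\Gamma_1)\neq1$. Exchanging the two orbits if necessary, we take $J(\Gamma_1)<1$.
\end{itemize}

\begin{remark}
In \cite{DGGL}, condition \textsf{[C]} is expressed through the Jacobian $J_1$ of the global map in normal form coordinates. In those coordinates the local map has Jacobian $1$ on both axes, so $|J_1|=J(\Gamma_1)$ and the two conditions agree. We make no assumption on orientability or on the separatrices that contain $\Gamma_1$. Thus the figure-8 and ``fish'' configurations are treated together.
\end{remark}

The continuation $O_\mu$ of $O$ is unique, so it lies in $\Fix R$. The matrix $Df(O_\mu)$ is then conjugate to its inverse, and $\Delta(O_\mu)=1$.

Let $U_1$ be an open neighbourhood of $O\cup\Gamma_1$, and put $U_2=RU_1$ and $U=U_1\cup U_2$. We take $U_1$ and $\mu_0>0$ sufficiently small, and define
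\[
\cT=\{\mu\in(-\mu_0,\mu_0):\ O_\mu \text{ has a generic homoclinic tangency whose orbit lies in }U_1\}.
\]
In particular $0\in\cT$.

\subsection{The results}

Call a periodic orbit \emph{$\varepsilon$-close} if it differs from $O_\mu$ and has a point at distance less than $\varepsilon$ from $O_\mu$. The first two theorems produce the six types of orbits near any parameter in $\cT$.

\begin{theorem}\label{th:1}
Let $\mu_*\in\cT$ and $\varepsilon>0$. Every neighbourhood of $\mu_*$ contains an open interval on which $f_\mu$ has an $\varepsilon$-close sink in $U_1$, and an open interval on which it has an $\varepsilon$-close saddle in $U_1$ with $J<1$. Their images under $R$ are a source and a saddle with $J>1$.
\end{theorem}

\begin{theorem}\label{th:2}
Let $\mu_*\in\cT$ and $\varepsilon>0$. Every neighbourhood of $\mu_*$ contains an open interval on which $f_\mu$ has an $\varepsilon$-close symmetric elliptic orbit in $U$, and an open interval on which it has an $\varepsilon$-close symmetric saddle in $U$.
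\end{theorem}

These statements take the place of Theorems 1 and 2 of \cite{DGGL}. Those theorems describe the intervals and their boundary bifurcations in more detail, which we neither need nor reprove. The next two statements form the main theorem.

\begin{theorem}\label{th:3}
There are open intervals $n_i\subset[-\mu_0,\mu_0]$, accumulating at $\mu=0$, in which $\cT$ is dense. For each $\mu\in\cT$, the point $O_\mu$ has a symmetric couple of orbits of quadratic homoclinic tangency, $\Gamma_{1\mu}\subset U_1$ and $\Gamma_{2\mu}=R\Gamma_{1\mu}\subset U_2$, with $J(\Gamma_{1\mu})<1<J(\Gamma_{2\mu})$.
\end{theorem}

\begin{theorem}\label{th:4}
Under conditions \textsf{[A,B,C]}, the $n_i$ are Newhouse intervals with reversible mixed dynamics. More precisely, for a residual set of $\mu\in n_i$ the map $f_\mu$ has in $U$ infinitely many periodic orbits of each of the six types, and $O_\mu$ belongs to the closure of each of these six sets.
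\end{theorem}

\section{Preliminary geometric and analytic constructions}\label{sec:prelim}

\subsection{The local map}

Let $g_\mu$ be any $C^r$ family with a saddle fixed point whose multipliers are $0<\lambda_\mu<1<\gamma_\mu$. Take $C^r$ coordinates, depending on $\mu$, in which $\Wsloc=\{y=0\}$ and $\Wuloc=\{x=0\}$. Let $Q=(-\rho,\rho)^2$. Both $\rho$ and the range of $\mu$ are assumed small.

\begin{lm}\label{lm:loc}
For $k\ge1$ and $(x,y)\in Q$ there is a unique orbit segment $(x_j,y_j)_{j=0}^k$ in $Q$ with $x_0=x$ and $y_k=y$. For some $\theta<1$ independent of $k$ and $\rho$,
\begin{equation}\label{eq:geo}
|x_j|\le\rho\theta^j,\qquad |y_j|\le\rho\theta^{k-j}.
\end{equation}
Moreover,
\[
x_k=\xi_k(x,y,\mu)=xe^{\varphi_k},\qquad y_0=\eta_k(x,y,\mu)=ye^{\psi_k},
\]
where $\varphi_k=k\log\lambda_\mu+O(1)$, $\psi_k=-k\log\gamma_\mu+O(1)$, and the first and second derivatives of $\varphi_k,\psi_k$ in $(x,y,\mu)$ are $O(k)$. In particular $\xi_k,\eta_k\to0$ in $C^2$. Finally, $\partial_y\eta_k\ne0$ and, uniformly as $k\to\infty$,
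\begin{equation}\label{eq:rank}
\partial_y\eta_k\cdot Dg^k(x_0,y_0)\longrightarrow\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\end{equation}
\end{lm}

\begin{proof}
Solve the second component of $(\bar x,\bar y)=g(x,y)$ for $y$. Since the axes are invariant, the equations of an orbit segment become
\[
x_{j+1}=x_j\,\alpha(x_j,y_{j+1},\mu),\qquad y_j=y_{j+1}\,\beta(x_j,y_{j+1},\mu),\qquad 0\le j<k,
\]
where $\alpha,\beta\in C^{r-1}$ equal $\lambda_\mu,\gamma_\mu^{-1}$ at the origin. For small $\rho$ we have $0<\alpha,\beta\le\theta<1$, and the right-hand sides define a $\theta$-contraction of $[-\rho,\rho]^{2k}$ in the maximum norm. This gives existence, uniqueness and \eqref{eq:geo}.

The first and second derivatives of the contraction are bounded in that norm independently of $k$. Hence so are those of its fixed point with respect to $(x,y,\mu)$. Now
\[
\varphi_k=\sum_{j<k}\log\alpha(x_j,y_{j+1},\mu).
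\]
Each term has bounded derivatives and differs from $\log\lambda_\mu$ by $O(\theta^j+\theta^{k-j})$. This proves the estimates for $\varphi_k$, and $\psi_k$ is treated in the same way.

Differentiating $g^k(x,\eta_k)=(\xi_k,y)$ gives
\[
Dg^k\begin{pmatrix}1&0\\ \partial_x\eta_k&\partial_y\eta_k\end{pmatrix}
=\begin{pmatrix}\partial_x\xi_k&\partial_y\xi_k\\0&1\end{pmatrix}.
\]
The second column shows that $\partial_y\eta_k\neq0$. Multiplying on the right by the adjugate of the triangular matrix on the left gives \eqref{eq:rank}.
\end{proof}

The inclination lemma with a parameter is an immediate consequence.

\begin{lm}\label{lm:inc}
Let $x=\chi(y,\mu)$ be a $C^2$ family of curves crossing $\{y=0\}$ inside $Q$. For large $k$, their images under $g^k$ contain graphs $x=u_k(y,\mu)$, $|y|<\rho$, reached by orbit segments in $Q$, and $u_k\to0$ in $C^2$. The same holds for $g^{-1}$, with $x$ and $y$ exchanged.
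\end{lm}

\begin{proof}
The equation $x=\chi(\eta_k(x,y,\mu),\mu)$ tends in $C^2$ to $x=\chi(0,\mu)$. So it has a solution $x(y,\mu)$ that is bounded in $C^2$. Put $u_k=\xi_k(x(y,\mu),y,\mu)$.
\end{proof}

At $O_\mu$ we choose the coordinates as follows. Let $y$ be a $C^r$ function of the point and of $\mu$ that vanishes on $\Wsloc(O_\mu)$ with nonzero differential, and put $x=y\circ R$. Since $R$ exchanges the stable and unstable manifolds, $(x,y)$ is a chart of the kind used above, and
\[
R(x,y)=(y,x),\qquad \Fix R=\{x=y\}.
\]

The next lemma is the only place where \textsf{[C]} is used. It also specifies how small $U_1$ and $\mu_0$ must be.

\begin{lm}\label{lm:jac}
If $U_1$ and $\mu_0$ are small enough and $|\mu|\le\mu_0$, then every orbit in $U_1$, other than $O_\mu$, that is periodic or homoclinic to $O_\mu$ has $J<1$.
\end{lm}

\begin{proof}
Since $\Delta(O_\mu)=1$, \eqref{eq:geo} shows that the sum of $|\log\Delta|$ over any orbit segment in $Q$, finite or infinite, is at most $C\rho$, with $C$ independent of $\rho$. Fix a small $\rho$ such that $\log J(\Gamma_1)+5C\rho<0$ and $\Gamma_1$ avoids $\partial Q$. The points $p_1,\dots,p_n$ of $\Gamma_1$ outside $Q$ are consecutive, and
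\[
\sum_i\log\Delta(p_i)\le\log J(\Gamma_1)+2C\rho.
\]
By continuity, if $U_1$ and $\mu_0$ are small, an orbit in $U_1$ consists of segments in $Q$ and of \emph{rounds} of $n$ points close to $p_1,\dots,p_n$. Each round contributes at most $\log J(\Gamma_1)+3C\rho$ to $\log J$.

By \eqref{eq:geo}, only $O_\mu$ stays in $Q$ for all time. So an orbit as in the statement has $l\ge1$ rounds and at most $l+1\le2l$ segments in $Q$. Therefore $\log J\le l(\log J(\Gamma_1)+5C\rho)<0$.
\end{proof}

From now on $U_1$ is fixed. We decrease $Q$ and $\mu_0$ so that $\overline Q\subset U_1$ for all $|\mu|\le\mu_0$.

\subsection{The global map}\label{sec:glob}

Let $\mu_*\in\cT$. On the orbit of tangency choose two points of $Q$,
\[
M^-=(0,y^-),\qquad M^+=(x^+,0)=f_{\mu_*}^q(M^-).
\]
Near $M^-$ write $T=f_\mu^q=(F,G)$, where $F$ and $G$ are functions of $(x,y,\mu)$. The splitting function is $G(0,y,\mu)$, and $T$ is a local diffeomorphism. Thus at $(0,y^-,\mu_*)$,
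\begin{equation}\label{eq:glob}
G=G_y=0,\qquad G_{yy},\ G_\mu,\ G_x,\ F_y\neq0 .
\end{equation}

The equation $G(0,y,\mu)=0$ therefore defines a function $\mu=m(y)$ on a segment $I=[y^--\delta,y^-+\delta]$, with $m(y^-)=\mu_*$ and $m'(y^-)=0$. The derivative of $G_y(0,y,m(y))$ at $y^-$ is $G_{yy}\neq0$. So, for small $\delta$, along the arc $\{(0,y,m(y)):y\in I\}$,
\begin{equation}\label{eq:sign}
G_\mu F_y\ne0,\quad\text{and}\quad G_y\ \text{has opposite signs at the two ends.}
\end{equation}
We also take $\delta$ so small that $m(I)$ lies in a prescribed neighbourhood of $\mu_*$, and that the homoclinic orbits through the points of this arc lie in $U_1$.

\section{Proof of Theorem~\ref{th:1}}\label{sec:th1}

By Lemma~\ref{lm:loc}, $f^k$ maps $(x,\eta_k)$ to $(\xi_k,y)$. So $(x,\eta_k)$ is a fixed point of $Tf^k$ when
\[
x=F(\xi_k,y,\mu),\qquad G(\xi_k,y,\mu)=\eta_k .
\]
We regard $y\in I$ as given and $(x,\mu)$ as the unknowns. As $k\to\infty$, the system tends in $C^1$ to
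\[
x=F(0,y,\mu),\qquad G(0,y,\mu)=0,
\]
whose Jacobian in $(x,\mu)$ is $G_\mu\neq0$. For large $k$ it therefore has a solution that is continuous in $y\in I$, with $\mu\to m(y)$ uniformly. The corresponding periodic orbits lie in $U_1$, and by \eqref{eq:geo} they are $\varepsilon$-close for large $k$.

Let $L(y)=DT\cdot Df^k$ be the derivative of the return map at this fixed point. By Lemma~\ref{lm:jac}, $|\det L|<1$. By \eqref{eq:rank},
\[
\partial_y\eta_k\cdot\tr L(y)=G_y(0,y,m(y))+o(1).
\]
The factor $\partial_y\eta_k$ is continuous, never vanishes, and tends to $0$. So by \eqref{eq:sign}, for large $k$, the trace is greater than $2$ at one end of $I$ and less than $-2$ at the other. At the ends the orbit is therefore a saddle with $J<1$. At some point in between the trace vanishes. There the multipliers are $\pm\sqrt{-\det L}$, and the orbit is a sink.

Both orbits are hyperbolic, so each persists on an open interval of parameters. The statement about their images follows from $RfR=f^{-1}$. \qed

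\section{Proof of Theorem~\ref{th:2}}\label{sec:th2}

A \emph{reflection} is a linear map of the plane with eigenvalues $1$ and $-1$.

\begin{lm}\label{lm:refl}
Let $S_1,S_2$ be reflections whose eigenlines have slopes $a_1,a_2$ and $b_1,b_2$, respectively. Then $\det S_1S_2=1$ and
\[
(\tr S_1S_2)^2-4=\frac{16\,(a_1-b_1)(a_1-b_2)(a_2-b_1)(a_2-b_2)}{(a_1-a_2)^2(b_1-b_2)^2}.
\]
\end{lm}

\begin{proof}
Up to sign,
\[
S_1=\frac1{a_2-a_1}\begin{pmatrix}a_1+a_2&-2\\2a_1a_2&-a_1-a_2\end{pmatrix},
\]
and $S_2$ is given by the same formula in $b_1,b_2$. Let $\tau$ be the trace of the product of these two matrices, and let $K=(a_2-a_1)(b_2-b_1)$. Then $K\tau=2(a_1+a_2)(b_1+b_2)-4a_1a_2-4b_1b_2$, so
\[
K(\tau-2)=-4(a_1-b_1)(a_2-b_2),\qquad K(\tau+2)=-4(a_1-b_2)(a_2-b_1).
\]
Multiplying these two identities gives the formula.
\end{proof}

\emph{An arc of symmetric orbits.} Apply Lemma~\ref{lm:inc} to $\Fix R=\{x=y\}$. It shows that $f^k(\Fix R)$ contains a graph $x=u_k(y,\mu)$. Applying $R$, we see that $f^{-k}(\Fix R)$ contains the graph $y=u_k(x,\mu)$. The image $w=T(v)$ of a point $v=(u_k(y,\mu),y)$ of the first graph lies on the second when
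\[
G(v,\mu)=u_k(F(v,\mu),\mu).
\]
This equation tends in $C^1$ to $G(0,y,\mu)=0$. For large $k$ it therefore determines $\mu$ as a continuous function of $y\in I$, and this function tends uniformly to $m$.

The points $z=f^{-k-q}(w)$ and $z'=f^k(w)$ lie in $\Fix R$. Hence $w$ is fixed by the two involutions
\[
R_1=f^{k+q}Rf^{-k-q}=f^{2k+2q}R,\qquad R_2=f^{-k}Rf^k=Rf^{2k},
\]
and so by their product $R_1R_2=f^{4k+2q}$. The orbit of $w$ is thus periodic and symmetric. It consists of the segment from $z$ to $z'$, which lies in $U_1$, and of the image of this segment under $R$. It is $\varepsilon$-close for large $k$, by \eqref{eq:geo}.

\emph{The type of these orbits.} We have $Df^{4k+2q}(w)=S_1S_2$, where $S_i=DR_i(w)$ are reflections. The eigenvectors of $DR$ at $z$ and $z'$ are $(1,\pm1)$, and by \eqref{eq:rank} $Df^k$ takes these vectors to almost vertical directions.

The eigenlines of $S_1$ are the images of $(1,\pm1)$ under $DT\cdot Df^k(z)$. Their slopes $a_1<a_2$ therefore both equal $G_y/F_y+o(1)$, where the quotient is evaluated at $(0,y,m(y))$. The eigenlines of $S_2$ are the images of $(1,\pm1)$ under $Df^{-k}(z')=DR\cdot Df^k(z')\cdot DR$. Their slopes $b_1<b_2$ are therefore $o(1)$. All four slopes are continuous functions of $y\in I$.

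By \eqref{eq:sign}, for large $k$ we have $a_2<b_1$ at one end of $I$ and $b_2<a_1$ at the other. At both ends Lemma~\ref{lm:refl} gives $|\tr S_1S_2|>2$, so the orbit is a saddle.

Now move along $I$ from the first end to the second. At the last point where $a_2\le b_1$ we have $a_1<a_2=b_1<b_2$. Immediately after it,
\[
a_1<b_1<a_2<b_2 .
\]
Exactly three of the four factors in the numerator of Lemma~\ref{lm:refl} are then negative. So $|\tr S_1S_2|<2$, and the orbit is elliptic.

\emph{Persistence.} In both cases $1$ is not an eigenvalue of $S_1S_2$. Hence the fixed point $z$ of $f^{4k+2q}$ has a unique continuation to nearby parameters. The image of this continuation under $R$ is also a fixed point close to $z$, so the continuation stays in $\Fix R$. Its orbit remains symmetric, the determinant remains $1$, and the strict inequality for the trace persists on an open interval. \qed

\section{Proof of Theorems~\ref{th:3} and~\ref{th:4}}\label{sec:th34}

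\subsection{Proof of Theorem~\ref{th:3}}

We first make a tangency coexist with a transverse homoclinic orbit.

\begin{lm}\label{lm:sec}
Arbitrarily close to $0$ there is $\mu\in\cT$ for which $O_\mu$ also has a transverse homoclinic orbit in $U_1$.
\end{lm}

\begin{proof}
Use the global map of Section~\ref{sec:glob} for $\Gamma_1$ and $\mu_*=0$. Put $h=\lambda^{k/2}$ and $\mu=h^2\nu$. Write $x=x^++h\sigma$ near $M^+$ and $y=y^-+ht$ near $M^-$. Limits of functions are taken in $C^2$ on compact sets of the new variables.

By Lemma~\ref{lm:loc}, the values of $h^{-2}\xi_k$ and $h^{-2}\eta_k$ at $(x^+,y^-,0)$ are bounded and bounded away from $0$. We let $k\to\infty$ along a subsequence on which they converge, to $A\neq0$ and $B\neq0$. In the variables $(\sigma,t,\nu)$, the first and second derivatives of $\varphi_k,\psi_k$ are $O(kh)$, which tends to $0$. Hence, as functions of these variables,
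\[
h^{-2}\xi_k\to A,\qquad h^{-2}\eta_k\to B .
\]
By \eqref{eq:glob} and Taylor's formula, at the point $(h^2X,\,y^-+ht,\,h^2\nu)$ we have
\[
h^{-1}(F-x^+)\to bt,\qquad h^{-2}G\to cX+dt^2+e\nu,\qquad bcde\ne0 .
\]

Consider the four quantities
\[
N_{ij}(\nu)=\frac{jB-icA-e\nu}{d},\qquad i,j\in\{0,1\}.
\]
Changing $i$ or $j$ from $0$ to $1$ adds a nonzero constant that does not depend on the other index. So exactly one of the four is the smallest. Choose $\nu_*$ at which it vanishes; then \emph{the other three are positive at $\nu_*$}. From now on $\nu$ is close to $\nu_*$.

Let $\cU_0=\Wuloc$ and $\cS_0=\Wsloc$. We construct two further arcs.

\smallskip
(u) \emph{If $N_{01}(\nu_*)>0$, then $W^u(O_\mu)$ contains an arc $\cU_1=\{x=h^2X(t,\nu)\}$ near $M^-$, with $X\to A$.} Indeed, $f^kT$ maps $(0,y^-+hs)$ to a point with ordinate $y^-+ht$ when
\[
G(0,y^-+hs,\mu)=\eta_k\bigl(F(0,y^-+hs,\mu),\,y^-+ht,\,\mu\bigr).
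\]
After division by $dh^2$, this equation tends to $s^2=N_{01}(\nu)$, which has simple roots. So it has a solution $s(t,\nu)$ that is bounded in $C^2$. The abscissa of the image point is $\xi_k=h^2(A+o(1))$.

\smallskip
(s) \emph{If $N_{10}(\nu_*)>0$, then $W^s(O_\mu)$ contains an arc $\cS_1=\{y=h^2Y(\sigma,\nu)\}$ near $M^+$, with $Y\to B$.} Indeed, let $x=x^++h\sigma$. The map $Tf^k$ takes $(x,\eta_k(x,y^-+hs,\mu))$ into $\Wsloc$ when
\[
G\bigl(\xi_k(x,y^-+hs,\mu),\,y^-+hs,\,\mu\bigr)=0 .
\]
After division by $dh^2$, this equation tends to $s^2=N_{10}(\nu)$. So it has a solution $s(\sigma,\nu)$ that is bounded in $C^2$. The ordinate of the initial point is $\eta_k=h^2(B+o(1))$.

\smallskip
Whenever $\cU_i$ and $\cS_j$ are defined, the splitting function of $T(\cU_i)$ and $\cS_j$, divided by $h^2$, tends to
\begin{equation}\label{eq:limit}
icA+dt^2+e\nu-jB=d\,\bigl(t^2-N_{ij}(\nu)\bigr).
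\end{equation}
Let $(i,j)$ be the index of the smallest quantity. The arc $\cU_i$ is defined, because $i=1$ implies $(i,j)\neq(0,1)$. The arc $\cS_j$ is defined, because $j=1$ implies $(i,j)\ne(1,0)$. The function \eqref{eq:limit} satisfies \eqref{eq:gen} at $(0,\nu_*)$. By stability, $T(\cU_i)$ and $\cS_j$ have a generic tangency at some $\nu_k\to\nu_*$.

At the same parameter, \eqref{eq:limit} also gives a transverse intersection. If $(i,j)\neq(0,0)$, then $N_{00}(\nu_*)>0$, and $T(\cU_0)$ crosses $\cS_0$. If $(i,j)=(0,0)$, then $\cU_1$ is defined and $N_{10}(\nu_*)>0$, so $T(\cU_1)$ crosses $\cS_0$.

All these homoclinic orbits consist of segments in $Q$ and at most three rounds close to $\Gamma_1$, so they lie in $U_1$. Finally, $\mu=h^2\nu_k\to0$.
\end{proof}

Call two periodic saddles with orbits in $U_1$ \emph{related} if the unstable manifold of each meets the stable manifold of the other transversally, along an orbit in $U_1$. This property persists under small changes of $\mu$. Tangencies pass between related saddles by the following standard argument.

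\begin{lm}\label{lm:transfer}
Suppose that, at $\mu=\mu_*$, the saddles $P$ and $P'$ are related and $P$ has a generic homoclinic tangency in $U_1$. Then $P'$ has a generic homoclinic tangency in $U_1$ at parameters arbitrarily close to $\mu_*$.
\end{lm}

\begin{proof}
Let $g$ be an iterate of $f$ that fixes $P$ and $P'$ and has positive multipliers there. In a small square at $P$, let $g^l=(F,G)$ be the global map of the tangency. By Lemma~\ref{lm:inc}, $W^u(P')$ contains graphs $x=u_k(y,\mu)$ and $W^s(P')$ contains graphs $y=v_k(x,\mu)$, with $u_k,v_k\to0$ in $C^2$. The splitting function
\[
G(u_k,y,\mu)-v_k\bigl(F(u_k,y,\mu),\mu\bigr)
\]
tends in $C^2$ to $G(0,y,\mu)$, so stability gives the required tangency. Its orbit stays close to the two connecting orbits, the orbit of $P$ and the original orbit of tangency. Hence it lies in $U_1$.
\end{proof}

We can now prove the theorem. Let $\mu_1$ be given by Lemma~\ref{lm:sec}. By the Birkhoff--Smale theorem \cite[Chapter 2]{PT93}, every neighbourhood of the closure of a transverse homoclinic orbit of $O_{\mu_1}$ contains a horseshoe that includes $O_{\mu_1}$. So there is a periodic saddle $P\ne O_{\mu_1}$ related to $O_{\mu_1}$. Its continuation remains related to $O_\mu$ on a small open interval $I_1\subset(-\mu_0,\mu_0)$ around $\mu_1$, and $J(P)<1$ on $I_1$ by Lemma~\ref{lm:jac}.

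By Lemma~\ref{lm:transfer}, $P$ has a generic homoclinic tangency in $U_1$ at some parameter in $I_1$. The Newhouse Theorem, applied to $P$, gives an open interval $n\subset I_1$ in which such parameters are dense. Lemma~\ref{lm:transfer}, applied in the opposite direction, shows that $\cT$ is dense in $n$. Since $\mu_1$ and the length of $I_1$ can be arbitrarily small, we obtain intervals $n_i$ accumulating at $0$.

Finally, let $\mu\in\cT$ and let $\Gamma_{1\mu}\subset U_1$ be its orbit of tangency. Lemma~\ref{lm:jac} gives $J(\Gamma_{1\mu})<1$. Then $R\Gamma_{1\mu}\subset U_2$ is an orbit of quadratic tangency with $J>1$, so it differs from $\Gamma_{1\mu}$. \qed

\subsection{Proof of Theorem~\ref{th:4}}

Fix one of the six types and an integer $l\ge1$. Consider the interior of the set of $\mu\in n_i$ for which $f_\mu$ has a $(1/l)$-close orbit of that type in $U$. By Theorems~\ref{th:1} and~\ref{th:2}, the closure of this open set contains $\cT\cap n_i$. By Theorem~\ref{th:3}, the set is therefore dense in $n_i$.

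The intersection of these sets, over all types and all $l$, is residual in $n_i$. For $\mu$ in this intersection, orbits of each type other than $O_\mu$ pass arbitrarily close to $O_\mu$. Hence there are infinitely many orbits of each type, and $O_\mu$ lies in all six closures. \qed

\section{An example}\label{sec:ex}

The constructions are explicit when the local map is $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ and
\[
T(x,y)=\bigl(x^++b(y-y^-),\ \mu+cx+d(y-y^-)^2\bigr),\qquad x^+,y^->0,\quad 0<|bc|<1,\quad d\ne0 .
\]
The trace in Section~\ref{sec:th1} equals $2d\lambda^{-k}(y-y^-)$. It vanishes at $y=y^-$, which gives a sink at $\mu=\lambda^k(y^--cx^+)$.

In Lemma~\ref{lm:sec} we have $A=x^+$, $B=y^-$ and $e=1$. The choice of the smallest $N_{ij}$ covers the four combinations of signs at once:
\[
\begin{array}{c|c|c|c}
\text{signs}&(i,j)&\nu_*&\text{rounds of the tangent orbit}\\ \hline
d>0,\ c<0&(0,0)&0&1\\
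d>0,\ c>0&(1,0)&-cx^+&2\\
d<0,\ c>0&(0,1)&y^-&2\\
d<0,\ c<0&(1,1)&y^--cx^+&3
\end{array}
\]

\end{document}
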